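\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sT}{\mathcal T}
\newcommand{\CH}{{\rm CH}}
\newcommand{\et}{{\rm et}}
\newcommand{\red}{{\rm red}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Ker}{{\rm Ker}}

\begin{document}
\title{Idele class groups in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We establish a wildly ramified class field theory for the second \'etale cohomology of the complement of a normal crossing divisor in a smooth projective variety over a finite field. Its class groups are the cohomology groups of the relative Milnor $K$-sheaf one step below the top degree, and we prove that they are finite. We also show that Bloch's formula with modulus fails in every intermediate codimension.
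\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $X$ be a smooth projective variety of dimension $d$ over a finite field, and let $U$ be the complement of a divisor $D$. The class field theory of Kato and Saito \cite{KS86} describes $H^1_\et(U,\Q/\Z)$ by the top Nisnevich cohomology of a relative Milnor $K$-sheaf. Gupta and Krishna \cite{GK} proved that the degree zero part of this idele class group is finite. They also identified the group with the Chow group of 0-cycles with modulus, which is Bloch's formula in codimension $d$.

Two questions arise below the top degree. The first is whether the next cohomology group is finite and describes $H^2_\et(U,\Q/\Z)$. The second, emphasized in \cite[\S~1.1]{GK}, is whether Bloch's formula with modulus holds for cycles of positive dimension. For normal crossing divisors, we answer the first question positively and the second negatively.

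Top cohomology is generated by closed points, and a difference of points is controlled by the Jacobian of one curve. In the next degree, classes are carried by closed chains of curves. \'Etale methods control torsion and cotorsion but cannot exclude a uniquely divisible part; see \cite{CTR}, \cite{KeS}, and \cite{GKR}, \cite{HS} for recent results of this kind. Soul\'e \cite{Soule} and Kahn \cite{Kahn} exclude that part for varieties of abelian type by using the Frobenius endomorphism. Our argument makes no assumption on the motive of $X$.

\subsection{The finiteness theorem}
Throughout this introduction, $X$ is a smooth projective variety of dimension $d\ge1$ over a finite field $k$. We let $D$ be an effective Cartier divisor, possibly empty, whose support has simple normal crossings. Let $u\colon U\hookrightarrow X$ be its complement. Following R\"ulling and Saito \cite{RS}, let $\sK^M_{r,X|D}\subset \sK^M_{r,X}$ be the Nisnevich sheaf generated by the symbols $\{f_1,\dots,f_r\}$ with $f_1\in(1+\mathcal I_D)^\times$ and $f_2,\dots,f_r\in u_*\sO_U^\times$. Set
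\[
C_i(X,D)=H^{d-i}(X,\sK^M_{d,X|D}).
\]
The groups $C_0(X,nD)$ form the same pro-system as the Kato--Saito idele class groups (cf.\ \cite[\S~1.5]{GK}).

\begin{thm}\label{thm:fin}
The group $C_1(X,D)$ is finite.
\end{thm}

\subsection{Reciprocity theorem in degree two}
Define
\[
H^2(U)_X=\Ker\big(H^2_\et(U,\Q/\Z)\to H^0_\et(X,R^2u_*\Q/\Z)\big).
\]
The condition says that the double residues along the crossings of $D$ vanish. It imposes nothing on the $p$-primary part, where $p={\rm char}(k)$, and nothing at all if $D_\red$ is smooth.

\begin{thm}\label{thm:rec}
There is a canonical isomorphism of profinite groups
\[
\rho_{U/X}\colon \varprojlim_n C_1(X,nD)\xrightarrow{\ \cong\ }{\rm Hom}(H^2(U)_X,\Q/\Z).
\]
\end{thm}

The groups on the left are neither completed nor divided by their divisible subgroups.

\subsection{Bloch's formula for cycles of positive dimension}
For 1-cycles, the $K$-theoretic side of Bloch's formula can now be computed up to finite groups. Let $\CH_1(X)_D\subset\CH_1(X)$ consist of the classes which have degree zero on every component of $D$.

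\begin{cor}\label{cor:one}
If $d\ge2$, the natural map $H^{d-1}(X,\sK^M_{d-1,X|D})\to\CH_1(X)_D$ has finite kernel and cokernel.
\end{cor}

For every $r$, R\"ulling and Saito construct a cycle class map
\[
\phi^r_{X|D}\colon H^{2r}_{\mathcal M}(X|D,\Z(r))\to H^r(X,\sK^M_{r,X|D})
\]
from the motivic cohomology with modulus of \cite{BS}. They show that it is an isomorphism for $r=d$. This does not extend to lower codimensions, even for pro-groups.

\begin{thm}\label{thm:fail}
Let $2\le r\le d-1$. Over every finite field there is a pair $(X,D)$ as above for which $\varprojlim_n\Ker(\phi^r_{X|nD})\ne0$.
\end{thm}

The mechanism is that of the example of Levine and Srinivas on the boundary of a simplex. Proposition~\ref{prop:rel} gives positive results for relative Chow groups of reduced divisors.

\subsection{Application to Bloch's exact sequence}
Let $f\colon X\to B$ be a surjection from a smooth projective surface onto a smooth projective curve over $k$. Assume that its generic fiber $X_t$ is smooth and geometrically connected. The group $V(X_t)=\Ker(SK_1(X_t)\to k(t)^\times)$ of \cite{Bloch} is a main tool in \cite[\S~3]{GK}.

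\begin{cor}\label{cor:V}
The boundary map $V(X_t)\to\bigoplus_{s\in B_{(0)}}\CH_0(X_s)_0$ has finite kernel. In particular, $V(X_t)$ is torsion.
\end{cor}

The conjectures of Bass and Parshin suggest that $C_i(X,D)$ is finite for all $i>0$. We fall short of this. We do not prove it for $i\ge2$, not even for $H^0(X,\sK^M_2)$ of a surface. Unlike \cite{GK}, we also require normal crossings.

\subsection{An overview of proofs}
A real character of $C_1(X,\emptyset)$ on a surface is given by a function of a curve and a point on it. The tame symbol imposes a functional equation on this function. In \S~\ref{sec:flags} we solve the equation by averaging over curves defined over a large finite field. The idea of deducing vanishing with real coefficients from fast mixing goes back to Garland \cite{Garland}. Obtaining the mixing from the Lang--Weil estimate after two steps is in the spirit of Tao's algebraic regularity lemma \cite{Tao}.

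In \S~\ref{sec:torsion} we deduce that $C_1(X,\emptyset)$ is torsion. In \S~\ref{sec:fin} we prove finiteness, using the known cases of Kato's conjecture and the filtration of \cite{RS}. Theorem~\ref{thm:rec} is proven in \S~\ref{sec:rec}, where the wild part uses the duality of Jannsen, Saito and Zhao \cite{JSZ}. Bloch's formula is treated in \S~\ref{sec:BF}.

\subsection{Notation}
The field $k$ is finite of characteristic $p$, with algebraic closure $\bar k$. Cohomology without a subscript is Nisnevich cohomology. We write $Y^{(a)}$ and $Y_{(a)}$ for the points of codimension and dimension $a$, and $\tilde Y$ for the normalization of a curve $Y$.

On a smooth scheme $Y$, we let $\Z(r)$ be Bloch's cycle complex and $\sK^M_r=\sH^r(\Z(r))$ the unramified Milnor $K$-sheaf. By the Gersten resolution,
\begin{equation}\label{eq:gersten}
H^a(Y,\sH^b(\Z(r)))\ \text{ is a subquotient of }\ \bigoplus_{y\in Y^{(a)}}H^{b-a}(k(y),\Z(r-a)).
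\end{equation}
We order the components of $D$ and let $D^{[j]}$ be the disjoint union of their reduced $j$-fold intersections, with $D^{[0]}=X$. We write $A^\vee={\rm Hom}(A,\Q/\Z)$. For a torsion group $A$, we let $A\{p\}$ and $A\{p'\}$ be its $p$-primary and prime-to-$p$ parts.

\section{A functional equation on flags}\label{sec:flags}
In this section, $S$ is a smooth connected projective surface over $\bar k$ and $L=L_0^{\otimes m}$, where $L_0$ is very ample and $m\ge6$. Every subscheme of length at most $7$ then imposes independent conditions on $|L|$. Put $N=\dim|L|$ and $n=(L\cdot L)\ge36$. Let $P\subset|L|$ be the open set of smooth curves. These are connected. A \emph{flag} is a pair $(C,x)$ with $C\in P$ and $x\in C$.

\subsection{Counting curves}
The first lemma is a variant of the uniform position principle.

\begin{lem}\label{lem:mon}
Let $C_1,\dots,C_t\in P$ be distinct, with $0\le t\le2$. Let $\Sigma\subset S$ be a set of $s\le3$ closed points. Let $W$ parametrize the curves $C'\in P$ which contain $\Sigma$ and are transversal to every $C_i$, together with an ordering of each set $(C'\cap C_i)\setminus\Sigma$. Then $W$ is irreducible of dimension $N-s$.
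\end{lem}
\begin{proof}
The system $\Lambda$ of curves through $\Sigma$ has dimension $N-s$. A singularity at a given point outside $\Sigma$ imposes three conditions on $\Lambda$, and tangency to $C_i$ at such a point imposes two. At a point of $\Sigma$, each imposes at least one. So the general member of $\Lambda$ is smooth and transversal to the $C_i$. Thus $W$ is a torsor under a product of $t$ symmetric groups over a dense open subset of $\Lambda$. We must show that its monodromy group $G$ is the whole product.

The triples $(C',y,y')$ with $C'\in\Lambda$ and distinct $y,y'\in(C'\cap C_i)\setminus\Sigma$ form a projective bundle over an open subset of $C_i\times C_i$. Hence $G$ is doubly transitive on the $i$-th set. It suffices to find an element of $G$ which is a transposition on that set and trivial on the other, since its conjugates then generate the $i$-th factor.

Take $i=1$, and choose $y\in C_1$ outside $\Sigma$ and the other curve. Consider the members of $\Lambda$ tangent to $C_1$ at $y$. The preceding count applies to them, because the subschemes involved have length at most $7$. So there is a member $C'$ which meets $C_1$ with multiplicity two at $y$ and whose other intersections with the $C_i$ all have multiplicity one.

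Near $C'$, the schemes $\{(C'',z): z\in (C''\cap C_i)\setminus\Sigma\}$ are finite and flat over $\Lambda$. They are smooth, being open in projective bundles over $C_i\setminus\Sigma$. Over the strict Henselization of $\Lambda$ at $C'$, they split into sheets of degree one and a single local piece of degree two. This piece is regular, hence irreducible, and it is generically \'etale. It gives the required transposition.
\end{proof}

Fix a model of $(S,L)$ over a finite field, and let $F$ be a finite extension of that field with $q$ elements. For the rest of the section, curves, points and flags are $F$-rational, $q$ is large, and implied constants depend only on $(S,L)$. Two curves of $P$ are \emph{adjacent} if they meet in $n$ distinct $F$-rational points.

The varieties $W$ of Lemma~\ref{lem:mon} are the fibers of finitely many morphisms of finite type, so the Lang--Weil estimate \cite{LW} applies to them uniformly. It shows that the number of $C'\supset\Sigma$ adjacent to $C_1,\dots,C_t$ is
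\begin{equation}\label{eq:count}
\big(1+O(q^{-1/2})\big)\,\frac{q^{N-s}}{\prod_i\,(n-|\Sigma\cap C_i|)!}.
\end{equation}

We call two probability measures \emph{close} if their distance in total variation is $O(q^{-1/2})$. For $\Sigma\subset C(F)$, a \emph{random neighbor of $C$ through $\Sigma$} is a uniformly chosen curve which is adjacent to $C$ and contains $\Sigma$.

\begin{lem}\label{lem:mix}
Let $C\in P(F)$ and $\Sigma'\subset\Sigma\subset C(F)$, with $s=|\Sigma|\le2$ and $s'=|\Sigma'|\le1$.
\begin{enumerate}
\item Choose a random neighbor $C'$ of $C$ through $\Sigma'$, and then a uniform point $y\in(C\cap C')\setminus\Sigma'$. The law of $y$ is close to the uniform law on $C(F)$. Given $y$, the curve $C'$ is a random neighbor of $C$ through $\Sigma'\cup\{y\}$.
\item Choose a random neighbor $C'$ of $C$ through $\Sigma$, a random neighbor $C''$ of $C'$ through $\Sigma'$, and a uniform point $z\in(C'\cap C'')\setminus\Sigma'$. The law of $(C'',z)$ is close to the uniform law on the flags whose curve contains $\Sigma'$.
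\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq:count}, applied to $\Sigma'\cup\{y\}$.

For (2), there are $(1+O(q^{-1/2}))q^{N-s'+1}$ flags $(C'',z)$ with $C''\supset\Sigma'$. All but a proportion $O(q^{-1})$ of them satisfy $C''\cap\Sigma=\Sigma'$ and $z\notin C$. Fix such a flag. The curves $C'$ which can lead to it are those through $\Sigma\cup\{z\}$ that are adjacent to both $C$ and $C''$. By \eqref{eq:count}, its probability is, up to a factor $1+O(q^{-1/2})$,
\[
\frac{q^{N-s-1}}{(n-s)!\,(n-s'-1)!}\cdot\frac{(n-s)!}{q^{N-s}}\cdot\frac{(n-s')!}{q^{N-s'}}\cdot\frac1{n-s'}=q^{-(N-s'+1)}.
\]
These flags therefore carry total mass $1+O(q^{-1/2})$, and the claim follows.
\end{proof}

\subsection{The solutions}
\begin{prop}\label{prop:key}
For all sufficiently large $F$, the following holds. Let $f$ be a real function on the $F$-rational flags such that
\begin{equation}\label{eq:fe}
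\sum_{x\in C\cap C'}f(C,x)=\sum_{x\in C\cap C'}f(C',x)
\end{equation}
whenever $C$ and $C'$ are adjacent. Then $f(C,x)$ depends only on $x$.
\end{prop}
\begin{proof}
Functions of $x$ alone satisfy \eqref{eq:fe}. After subtracting one of them, we may assume that $M=\max|f|$ is minimal in the class of $f$ modulo such functions. We show that $M=0$. Write $a\approx b$ for $a-b=O(q^{-1/2}M)$. Denote the left side of \eqref{eq:fe} by $\sigma(C,C')$, and the mean over the neighbors $C'$ of $C$ through $\Sigma$ by $\E_{C,\Sigma}$.

Let $v(C)$ be the mean of $f(C,\cdot)$ on $C(F)$. Lemma~\ref{lem:mix}(1) gives
\[
\E_{C,\{x\}}\,\sigma(C,C')\approx f(C,x)+(n-1)v(C),\qquad \E_{C,\emptyset}\,\sigma(C,C')\approx n\,v(C).
\]
Eliminating $v(C)$ and using \eqref{eq:fe}, we obtain for every flag
\begin{equation}\label{eq:one}
f(C,x)\approx\E_{C,\{x\}}\,\sigma(C',C)-\frac{n-1}{n}\,\E_{C,\emptyset}\,\sigma(C',C).
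\end{equation}

Let $\mu$ be the mean of $f$ over all flags. For $y\in S(F)$, let $g(y)$ be the mean of
\[
f(C'',y)+(n-1)f(C'',z)-(n-1)\mu
\]
over the flags $(C'',z)$ with $y\in C''$. Then $|g|\le2nM$. Suppose $y\in\Sigma\subset C(F)$ with $|\Sigma|\le2$. Apply \eqref{eq:one} to the flag $(C',y)$, and average over the neighbors $C'$ of $C$ through $\Sigma$. Lemma~\ref{lem:mix}(2), with $\Sigma'=\{y\}$ for the first term and $\Sigma'=\emptyset$ for the second, gives
\begin{equation}\label{eq:two}
\E_{C,\Sigma}\,f(C',y)\approx g(y).
\end{equation}

Let $\bar g(C)$ be the mean of $g$ on $C(F)$. By Lemma~\ref{lem:mix}(1) and \eqref{eq:two},
\[
\E_{C,\{x\}}\,\sigma(C',C)\approx g(x)+(n-1)\bar g(C),\qquad \E_{C,\emptyset}\,\sigma(C',C)\approx n\,\bar g(C).
\]
Substituting in \eqref{eq:one} yields $f(C,x)\approx g(x)$ for every flag. By minimality, $M=O(q^{-1/2}M)$. Hence $M=0$ once $q$ is large.
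\end{proof}

\section{The torsion theorem}\label{sec:torsion}
For a smooth variety $X$ of dimension $d$, the group $H^{d-1}(X,\sK^M_d)$ is the homology of
\begin{equation}\label{eq:cx}
\bigoplus_{z\in X_{(2)}}K^M_2(k(z))\to\bigoplus_{y\in X_{(1)}}k(y)^\times\to\bigoplus_{x\in X_{(0)}}\Z .
\end{equation}
This complex is covariant for proper maps. We write a cycle in its middle term as $\sum_i(Y_i,f_i)$. The goal of this section is to show that its class is torsion when $X$ is projective over $k$.

\subsection{Smooth curves on a surface}
\begin{prop}\label{prop:surface}
Let $S$ be a smooth connected projective surface over $\bar k$. Let $\alpha=\sum_i(Y_i,f_i)$ be a cycle in \eqref{eq:cx} with all $Y_i$ smooth. Then $\alpha$ is torsion in $H^1(S,\sK^M_2)$.
\end{prop}
\begin{proof}
It suffices to show that every homomorphism $c\colon H^1(S,\sK^M_2)\to\R$ kills $\alpha$.

\emph{Step 1: a function on branches.} The group $\bar k^\times$ is torsion and $\R$ is uniquely divisible. So there is a real function $e(Y,b)$, defined for integral curves $Y\subset S$ and closed points $b\in\tilde Y$, such that
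\begin{equation}\label{eq:e}
c\Big(\sum_Y(Y,f_Y)\Big)=\sum_{Y,b}\ord_b(f_Y)\,e(Y,b)
\end{equation}
for every cycle. This formula is preserved if we add to $e$ a function of $Y$, or a function of the image of $b$ in $S$.

For effective divisors $A,A'$ without common components, put
\[
\sigma(A,A')=\sum_{Y,b}{\rm mult}_Y(A)\,\ord_b(A')\,e(Y,b),\qquad \omega(A,A')=\sigma(A,A')-\sigma(A',A).
\]
Let $A_1,A_2,A_3$ be the divisors of sections $s_1,s_2,s_3$ of one line bundle, pairwise without common components. On a component of multiplicity $\mu$ in $A_1$, $A_2$ or $A_3$, the tame symbol of $\{s_1/s_3,s_2/s_3\}$ is respectively $(s_2/s_3)^\mu$, $(s_3/s_1)^\mu$ or $\pm(s_1/s_2)^\mu$. Hence \eqref{eq:e} gives
\begin{equation}\label{eq:cocycle}
\omega(A_1,A_2)+\omega(A_2,A_3)+\omega(A_3,A_1)=0.
\end{equation}

\emph{Step 2: the choice of a linear system.} Let $T\subset S$ be the finite set of zeros and poles of the $f_i$. Choose $L_0$ very ample such that every $L_0(-Y_i)$ is very ample. Choose a smooth curve $Y_i'\in|L_0(-Y_i)|$ which is different from $Y_i$ and disjoint from $T$. Put $Z_i=Y_i+Y_i'$.

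We claim that the following holds for $L=L_0^{\otimes m}$ with $m\gg0$. For each $i$ and distinct $a,b\in T\cap Y_i$, there are smooth curves $C_1,C_2\in|L|$ and an integer $\nu>0$ with
\begin{equation}\label{eq:restr}
C_1|_{Z_i}-C_2|_{Z_i}=\nu(a-b)
\end{equation}
as Cartier divisors on $Z_i$. There are finitely many triples $(i,a,b)$, so we may fix one and write $Z=Z_i$.

The line bundle $\sO_Z(a-b)$ is a $\bar k$-point of the algebraic group ${\rm Pic}^0_Z$, so it has finite order $\nu$. For $m\gg0$, choose an effective Cartier divisor $G$ in the smooth locus of $Z$ such that $\sO_Z(\nu a+G)\cong L|_Z$. The divisors $\nu a+G$ and $\nu b+G$ are cut out by sections $s_1,s_2$ of $L$, because $H^1(S,L(-Z))=0$.

Let $s_Z$ be the equation of $Z$, and replace each $s_j$ by $s_j+s_Zw_j$ with $w_j\in H^0(S,L(-Z))$ general. Since $L(-Z)$ is very ample, Bertini's theorem shows that the resulting curve is smooth outside $Z$. It meets $Z$ in a fixed finite set of smooth points of $Z$, and at each of them it is smooth for all but at most one value of $w_j$. This proves the claim. Fix such an $m\ge6$, and let $P$ and $n$ be as in \S~\ref{sec:flags}.

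\emph{Step 3: normalizing $e$.} Fix $C_0\in P$. Put $h(C_0)=0$ and $h(C)=\omega(C,C_0)$ for the other $C\in P$. By \eqref{eq:cocycle}, $\omega(C,C')=h(C)-h(C')$ for distinct $C,C'\in P$. Subtracting $h(C)/n$ from $e(C,\cdot)$, we may assume that $\omega$ vanishes on $P$.

The restriction of $e$ to flags now satisfies \eqref{eq:fe}. Any two flags are defined over a common, arbitrarily large, finite field. So Proposition~\ref{prop:key} shows that $e(C,x)$ depends only on $x$ for $C\in P$. Subtracting this function of $x$ from $e$, we may assume that $e(C,\cdot)=0$ for all $C\in P$.

\emph{Step 4: conclusion.} Apply \eqref{eq:cocycle} to the divisors $C_1,C_2,mZ_i$ of Step 2. All terms $\sigma(C_j,\cdot)$ vanish. By \eqref{eq:restr}, what remains is
\[
0=\sigma(mZ_i,C_1)-\sigma(mZ_i,C_2)=m\nu\big(e(Y_i,a)-e(Y_i,b)\big).
\]
Thus $e(Y_i,\cdot)$ is constant on $T\cap Y_i$. Since the divisor of $f_i$ has degree zero, \eqref{eq:e} gives $c(\alpha)=0$.
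\end{proof}

\subsection{The general case}
\begin{thm}\label{thm:torsion}
If $X$ is smooth and projective of dimension $d$ over $k$, then $H^{d-1}(X,\sK^M_d)$ is torsion.
\end{thm}
\begin{proof}
By the usual transfer argument, we may work over $\bar k$ and assume $X$ connected. Let $\alpha=\sum_i(Y_i,f_i)$ be a cycle. Let $B\subset\coprod_i\tilde Y_i$ be the set of zeros and poles of the $f_i$, and let $n_b$ be the order at $b\in B$.

For each $x$ in the image of $B$ in $X$, take a projective line $\P^1_x$. Glue the points $b\in B$ above $x$ to distinct points $t_b\in\P^1_x$. This gives a projective nodal curve $Z$ with smooth components, and a map $Z\to X$ contracting $\P^1_x$ to $x$. Since $\alpha$ is a cycle, $\sum_{b\mapsto x}n_b=0$. So there is a function $g_x$ on $\P^1_x$ with divisor $-\sum_{b\mapsto x}n_bt_b$. Then $\alpha'=\sum_i(\tilde Y_i,f_i)+\sum_x(\P^1_x,g_x)$ is a cycle on $Z$ whose push-forward is $\alpha$.

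Embed $Z$ in $X\times\P^l$ over $X$, for some large $l$. A reduced curve of embedding dimension at most two in a smooth projective variety of dimension at least three lies on a smooth complete intersection surface \cite[Theorem~7]{AK}. By Proposition~\ref{prop:surface}, $\alpha'$ is torsion on such a surface. Pushing forward to $X$ proves the theorem.
\end{proof}

\section{The finiteness theorem}\label{sec:fin}
We now pass from torsion to finiteness, first without modulus.

\subsection{The case of empty modulus}
Let $Y$ be smooth and projective of pure dimension $e$ over $k$. We use the following known results.
\begin{enumerate}
\item[(A)] If $w>e$, the map $H^i(Y,\Z/n(w))\to H^i_\et(Y,\Z/n(w))$ is an isomorphism for all $i$ and $n$. This follows from \cite{Voe} for $p\nmid n$. For $n=p^m$ both sides vanish by \cite{GL}.
\item[(B)] If $w=e$, the cone of this comparison map has the Kato homology group $KH_{a+1}(Y,\Z/n)$ as its cohomology in degree $2e-a$. This group vanishes for all $a\ge0$ if $p\nmid n$ \cite{KeS}, and for $0\le a\le3$ and all $n$ \cite{JS}.
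\item[(C)] The group $H^i_\et(Y,\Q/\Z(w))$ is finite for $i<2w$ \cite{CTSS}.
\item[(D)] If $Y$ is connected, the degree zero part of $\CH_0(Y)$ is finite \cite{KS86}.
\end{enumerate}

\begin{lem}\label{lem:strata}
Let $j\ge0$ and $w=e+j$. The groups $H^{2e+j-1}(Y,\Z(w))$ and $H^{e-1}(Y,\sK^M_w)$ are finite. The group $H^{2e+j}(Y,\Z(w))\cong H^e(Y,\sK^M_w)$ is finitely generated, and it is finite if $j>0$.
\end{lem}
\begin{proof}
The complex $\tau_{<w}\Z(w)$ has no cohomology on $Y$ in degrees at least $e+w$. This gives the stated isomorphism, and shows that $H^{e-1}(Y,\sK^M_w)$ is a quotient of $A=H^{2e+j-1}(Y,\Z(w))$.

By \eqref{eq:gersten}, the kernel of this quotient map is a subquotient of the sum of the groups $H^{j-1}(k(y),\Z(j))$ over the closed points $y$. These are torsion by Quillen's computation of the $K$-theory of finite fields. The quotient is torsion by Theorem~\ref{thm:torsion} if $j=0$. If $j>0$, it is torsion because $K^M_{j+1}$ of a global field is torsion \cite{BT}.

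Thus $A$ is torsion, and so is a quotient of $H^{2e+j-2}(Y,\Q/\Z(w))$. This group injects into its \'etale counterpart by (A) and (B), and is finite by (C). For $j>0$, the group $H^e(Y,\sK^M_w)$ is a quotient of a sum of groups $K^M_j$ of finite fields. It is therefore torsion, and finite by the same argument. For $j=0$, use (D).
\end{proof}

\subsection{Adding the modulus}
Let $(X,D)$ be as in the introduction and put $E=D_\red$. We need two results from \cite[\S~2]{RS}. Let $D_1$ be a smooth prime divisor such that $D+D_1$ has simple normal crossing support, and consider the quotient $\sK^M_{r,X|D}/\sK^M_{r,X|D+D_1}$. If $D_1\not\subset D$, restriction identifies it with $\sK^M_{r,D_1|D\cap D_1}$. If $D_1\subset D$, it is a coherent module over a Frobenius power of $\sO_{D_1}$.

By induction on the number of components, the first result gives a resolution
\begin{equation}\label{eq:res}
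0\to\sK^M_{r,X|E}\to\sK^M_{r,X}\to\sK^M_{r,D^{[1]}}\to\sK^M_{r,D^{[2]}}\to\cdots .
\end{equation}
Since $X$ is projective over a finite field, the second shows that
\begin{equation}\label{eq:wild}
H^i(X,\sK^M_{r,X|E}/\sK^M_{r,X|D})\ \text{ is a finite $p$-group for every } i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
By \eqref{eq:res}, $C_i(X,E)$ has a finite filtration by subquotients of the groups $H^{d-j-i}(D^{[j]},\sK^M_d)$, and $\dim D^{[j]}=d-j$. So Lemma~\ref{lem:strata} shows that $C_1(X,E)$ is finite and $C_0(X,E)$ is finitely generated. By \eqref{eq:wild}, the same holds with $D$ in place of $E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V}]
There is a localization sequence
\[
H^1(X,\sK^M_2)\to SK_1(X_t)\to\bigoplus_{s\in B_{(0)}}\CH_0(X_s),
\]
whose first term is finite by Theorem~\ref{thm:fin}. The boundary of $V(X_t)$ lies in the sum of the degree zero subgroups \cite[\S~3]{GK}. Each of these is finite, because $X_s$ is a connected projective curve over a finite field.
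\end{proof}

\section{The reciprocity theorem}\label{sec:rec}
Since all the groups $C_1(X,nD)$ are finite, we may treat their prime-to-$p$ and $p$-primary parts separately.

\subsection{The tame part}
Let $\Z(r)_{X,E}$ be the total complex of
\[
\Z(r)_X\to\Z(r)_{D^{[1]}}\to\Z(r)_{D^{[2]}}\to\cdots .
\]
In each term we use the cycles which meet all deeper strata properly. By the moving lemma, this does not change the term in the derived category. Let $\sT_r$ be the total complex of the truncations $\tau_{<r}$ of these terms. By \eqref{eq:res}, there is an exact triangle
\begin{equation}\label{eq:tri}
\sT_r\to\Z(r)_{X,E}\to\sK^M_{r,X|E}[-r]\to\sT_r[1].
\end{equation}
By Lemma~\ref{lem:strata}, the group $H=H^{2d-1}(X,\Z(d)_{X,E})$ is finite and $H^{2d}(X,\Z(d)_{X,E})$ is finitely generated.

\begin{lem}\label{lem:edge}
We have $H^{2d-2}(D^{[2]},\Z(d))=0$. The edge map $\iota$ of the filtration by strata fits into an exact sequence
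\[
H^{2d-3}(D^{[2]},\Z(d))\xrightarrow{\ \iota\ }H\to C_1(X,E)\to0 .
\]
\end{lem}
\begin{proof}
The group $H^{i-j}(D^{[j]},\tau_{<d}\Z(d))$ vanishes for $i\ge2d$ by cohomological dimension. For $i=2d-1$, it is a subquotient of a sum of groups $H^{j-1}(k(y),\Z(j))$ with $k(y)$ finite. These vanish unless $j=2$. Hence $H^{2d}(X,\sT_d)=0$, and $H^{2d-3}(D^{[2]},\tau_{<d}\Z(d))$ surjects onto $H^{2d-1}(X,\sT_d)$.

For $j\ge2$, the group $K^M_j$ of a finite field and the group $K^M_{j+1}$ of a global function field are zero \cite{BT}. So $H^{i-j}(D^{[j]},\tau_{<d}\Z(d))\to H^{i-j}(D^{[j]},\Z(d))$ is surjective for $j\ge2$ and $i\ge2d-1$. This proves the first assertion. It also shows that the strata with $j\ge3$ do not contribute in degrees $2d-1$ and $2d$. Thus $\iota$ is defined, and it has the same image as $H^{2d-1}(X,\sT_d)$. The lemma follows from \eqref{eq:tri}.
\end{proof}

Let $m$ be prime to $p$. Apply (B) to $X$ and (A) to the other strata. The five lemma and Poincar\'e duality over $k$ give
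\[
H^{2d-1}(X,\Z/m(d)_{X,E})\cong H^{2d-1}_{\et,c}(U,\mu_m^{\otimes d})\cong H^2_\et(U,\Z/m)^\vee .
\]
Pass to the limit over $m$. Since $H$ is finite and the next integral cohomology group is finitely generated, we obtain
\begin{equation}\label{eq:tame}
H\{p'\}\cong\big(H^2_\et(U,\Q/\Z)\{p'\}\big)^\vee .
\end{equation}

By Lemma~\ref{lem:edge} and (A), the source of $\iota$ surjects onto $H^{2d-3}_\et(D^{[2]},\mu_m^{\otimes d})$. The filtration of $u_!\mu_m^{\otimes d}$ by strata is Verdier dual to the canonical filtration of $Ru_*\Z/m$. So the \'etale version of $\iota$ is dual, up to sign, to
\[
H^2_\et(U,\Z/m)\to H^0_\et(X,R^2u_*\Z/m)=H^0_\et(D^{[2]},\mu_m^{\otimes-2}).
\]
Combining this with \eqref{eq:tame}, Lemma~\ref{lem:edge} and \eqref{eq:wild}, we get for every $n\ge1$
\begin{equation}\label{eq:rec1}
C_1(X,nD)\{p'\}\cong\big(H^2(U)_X\{p'\}\big)^\vee .
\end{equation}

\subsection{The wild part}
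Write $\sK=\sK^M_{d,X}$ and $\sK_n=\sK^M_{d,X|nD}$, and use the same notation for the associated \'etale sheaves. They have no $p$-torsion, and $d\log$ identifies $\sK/p^m$ with $W_m\Omega^d_{X,\log}$ (see \cite{GL}). For the same reasons, $\sK^M_d$ is uniquely $p$-divisible on smooth varieties of dimension less than $d$. By \eqref{eq:res}, $\sK/\sK_n$ is therefore an extension of the uniquely $p$-divisible sheaf $\sK/\sK^M_{d,X|E}$ by a sheaf which has a finite filtration with coherent quotients.

We use three results of \cite[Theorems~1.1.5, 1.1.6 and 4.1.4]{JSZ} on the \'etale subsheaves $\nu_{m,n}=W_m\Omega^d_{X|nD,\log}$ of $W_m\Omega^d_{X,\log}$. First, $\nu_{m,n}$ is the image of $\sK_n$ under $d\log$. Second, the sequence
\begin{equation}\label{eq:JSZ}
0\to\nu_{m,n}\xrightarrow{\ \underline p\ }\nu_{m+1,pn}\to\nu_{1,pn}\to0
\end{equation}
is exact. Third, the cup product gives an isomorphism of profinite groups
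\begin{equation}\label{eq:dual}
\varprojlim_nH^{d-1}_\et(X,\nu_{m,n})\cong H^2_\et(U,\Z/p^m)^\vee .
\end{equation}

\begin{lem}\label{lem:wild}
For every $m$, the map $d\log$ induces an isomorphism of pro-groups
\[
\{H^{d-1}(X,\sK_n/p^m)\}_n\cong\{H^{d-1}_\et(X,\nu_{m,n})\}_n .
\]
\end{lem}
\begin{proof}
By the above description, $(\sK/\sK_n)\otimes^L\Z/p^m$ has the same Nisnevich and \'etale cohomology. So the comparison maps for $\sK_n/p^m$ and for $\sK/p^m$ have the same cone. By (B), $H^{d-1}(X,\sK_n/p^m)\cong H^{d-1}_\et(X,\sK_n/p^m)$.

It remains to show that the kernel of $\sK_n/p^m\to\nu_{m,n}$ is pro-zero. Let $x$ be an element of a stalk of $\sK$ with $px\in\sK_{pn}$. By \eqref{eq:JSZ} and the injectivity of $\underline p$ on $W_l\Omega^d_{X,\log}$, we have $x\in\sK_n+p^l\sK$ for every $l$. So the class of $x$ in $\sK/\sK_n$ is $p$-torsion and divisible by every power of $p$. The $p$-primary torsion of this quotient has bounded exponent, hence $x\in\sK_n$. By iteration, $p^m\sK\cap\sK_{p^mn}\subset p^m\sK_n$, as required.
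\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
There is an exact sequence
\[
0\to C_1(X,nD)/p^m\to H^{d-1}(X,\sK_n/p^m)\to C_0(X,nD)[p^m]\to0 .
\]
The group $C_1(X,nD)$ is finite and $C_0(X,nD)$ is finitely generated. So the limit of the middle term over $m$ is $C_1(X,nD)\{p\}$. Take the limit over $n$ and interchange the two limits. Lemma~\ref{lem:wild} and \eqref{eq:dual} give
\[
\varprojlim_nC_1(X,nD)\{p\}\cong H^2_\et(U,\Q_p/\Z_p)^\vee .
\]
As $u$ is affine, Artin--Schreier theory gives $R^2u_*\Z/p^m=0$. Thus $H^2_\et(U,\Q_p/\Z_p)=H^2(U)_X\{p\}$. The product of this isomorphism with \eqref{eq:rec1} is $\rho_{U/X}$.
\end{proof}

\section{Bloch's formula beyond 0-cycles}\label{sec:BF}
\subsection{Positive results}
\begin{proof}[Proof of Corollary~\ref{cor:one}]
Put $\mathcal Q=\sK^M_{d-1,X}/\sK^M_{d-1,X|D}$. The sequence
\[
H^{d-2}(X,\mathcal Q)\to H^{d-1}(X,\sK^M_{d-1,X|D})\to\CH_1(X)\to H^{d-1}(X,\mathcal Q)
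\]
is exact. By \eqref{eq:res} and \eqref{eq:wild}, its first term is built from finite groups and subquotients of $H^{d-j-1}(D^{[j]},\sK^M_{d-1})$ with $j\ge1$. It is finite by Lemma~\ref{lem:strata}. In the same way, the kernel of $H^{d-1}(X,\mathcal Q)\to\CH_0(D^{[1]})$ is built from finite groups and subquotients of $H^{d-j}(D^{[j]},\sK^M_{d-1})$ with $j\ge2$, so it is finite. We conclude by (D).
\end{proof}

The group $H^{2r}(X,\Z(r)_{X,E})$ is the relative Chow group of the pair $(X,E)$. The triangle \eqref{eq:tri} maps it to $H^r(X,\sK^M_{r,X|E})$.

\begin{prop}\label{prop:rel}
This map is an isomorphism for every $r$ if $D^{[3]}=\emptyset$. For arbitrary $E$, it is a rational isomorphism if $r\ge d-2$.
\end{prop}
\begin{proof}
We must consider $H^{2r+\epsilon}(X,\sT_r)$ for $\epsilon\in\{0,1\}$. By \eqref{eq:gersten}, it is built from subquotients of sums of groups $H^i(k(y),\Z(w))$. Here $y$ has codimension $r-w$ in $D^{[j]}$, and $i<w$ and $i+j=2w+\epsilon$. Such a group vanishes if $w\le1$. Otherwise $j\ge w+1\ge3$, which proves the first assertion.

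Moreover, $k(y)$ has transcendence degree $d-r+w-j\le d-r-1$. If $r\ge d-2$, it is a finite field or a global function field. Its $K$-groups in degrees at least two are then torsion, by the theorems of Quillen and Harder \cite{Harder}. Since $2w-i\ge3$, this proves the second assertion.
\end{proof}

\subsection{The counterexample}
\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $X=(\P^1)^3\times\P^{d-3}$, and let $D$ be the sum of the six divisors on which one of the first three coordinates is $0$ or $\infty$. Choose a nonzero $\theta\in H^1(k,\Z(2))\cong K_3(k)$, and let $h$ be the hyperplane class of $\P^{d-3}$. Since $0\le r-2\le d-3$, the class
\[
\xi=\theta h^{r-2}\in H^{2r-3}(\P^{d-3},\Z(r))
\]
is nonzero.

The cycle complex with modulus $\Z(r)_{X|nD}$ restricts to $\Z(r)$ on $U$. By adjunction, the pull-back of $\xi$ to $U$ defines maps
\[
\xi_n\colon u_!\Z\to\Z(r)_{X|nD}[2r-3],
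\]
compatible as $n$ varies. On $\P^1$, the boundary of $(1,0)\in H^0(\{0,\infty\},\Z)$ is a relative class of degree one. Let $\delta\in H^3(X,u_!\Z)$ be the product of the three pull-backs of this class. We obtain a compatible system
\[
\alpha_n=\xi_n(\delta)\in H^{2r}_{\mathcal M}(X|nD,\Z(r)).
\]

The map $\phi^r_{X|nD}$ comes from a morphism $\Z(r)_{X|nD}\to\sK^M_{r,X|nD}[-r]$ which is the usual one on $U$. Its composite with $\xi_n$ is adjoint to the image of $\xi$ in $H^{r-3}(U,\sK^M_r)$. This image comes from $H^{r-3}(\P^{d-3},\sK^M_r)$, which is zero for $r=2$ and equals $K^M_3(k)=0$ for $r\ge3$. Hence $\phi^r_{X|nD}(\alpha_n)=0$.

Finally, the closure of a cycle with modulus in $X\times\square^l$ does not meet $D\times\square^l$. This gives a map $\Z(r)_{X|nD}\to\Z(r)_{X,D}$ which sends $\alpha_n$ to $\delta\cdot\xi$. Up to sign, this product is obtained from $\xi$ by three successive boundary maps, each for a pair $(\P^1,\{0,\infty\})$ and each applied to a class of the form $(a,0)$. The restrictions to $0$ and $\infty$ agree in relative motivic cohomology. So $(a,0)$ has zero boundary only if $a=0$. It follows that $\alpha_n\ne0$ for every $n$.
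\end{proof}

\end{document}
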